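\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\B}{\mathbb{B}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Ho}{H^1_{\rm o}}
\newcommand{\Bo}{BMO_{\rm o}}
\newcommand{\Hl}{\mathcal{H}_\lambda}
\newcommand{\eps}{\varepsilon}

\newtheorem{ThA}{Theorem}
\renewcommand{\theThA}{\Alph{ThA}}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Lem}{Lemma}[section]
\numberwithin{equation}{section}

\title[Sharp bounds for UMD-valued Bessel square functions]
{UMD-valued Bessel square functions in Hardy and BMO spaces: the exact range of the parameter and sharp constants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
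Betancor, Castro and Rodr\'iguez-Mesa proved that the square functions of the Bessel--Poisson semigroup give equivalent norms in the odd Hardy and BMO spaces with values in a UMD space $\B$ when the Bessel parameter satisfies $\lambda\ge1$. We show that these equivalences hold exactly when $\lambda>0$, and we determine the order in $\lambda$ of the four best constants. They stay bounded above and below for $\lambda\geq1$. As $\lambda\to0$ their orders are $1$ and $1/\lambda$ in the Hardy space, and $\sqrt\lambda$ and a Gaussian type constant of $\B$ in BMO. For all $\lambda>-1/2$ we also obtain two-sided estimates with constants independent of $\lambda$. One of them compares the $L^1$ norms of the square function and of the Poisson maximal function.
\end{abstract}

\maketitle

\section{Introduction}

Let $H=L^2((0,\infty),dt/t)$ and let $\{P_t\}_{t>0}$ be the classical Poisson semigroup. The Littlewood--Paley functions $\|t^k\partial_t^kP_tf(x)\|_H$ provide equivalent norms in $L^p$, $1<p<\infty$ (\cite{Ste}), and they also describe the Hardy space $H^1$ (\cite{FS}). Hyt\"onen \cite{Hy} and Kaiser and Weis \cite{KaWe} developed this theory for functions with values in a UMD space $\B$, that is, a Banach space for which the Hilbert transform is bounded in $L^2(\R,\B)$.

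In that setting $H$ is replaced by the space $\gamma(H,\B)$ of $\gamma$-radonifying operators. Let $(\gamma_k)$ be independent standard complex Gaussian variables and let $(e_k)$ be the Haar basis of $H$ in the variable $\log t$, built on the intervals $[j,j+1)$, $j\in\Z$. We identify a continuous function $F:(0,\infty)\to\B$ with the operator $h\mapsto\int_0^\infty hF\,dt/t$, and we put
$$\|F\|_{\gamma(H,\B)}=\sup_m\Big(\E\Big\|\sum_{k\le m}\gamma_k\int_0^\infty e_k(t)F(t)\frac{dt}t\Big\|_\B^2\Big)^{1/2}.$$
Since $\B$ does not contain $c_0$, this is finite exactly when $F\in\gamma(H,\B)$. The norm satisfies Fatou's lemma and Minkowski's integral inequality. It also has the ideal property: composition with a bounded operator $V$ of $H$ increases it by at most the factor $\|V\|$. See \cite[Chapter 9]{HNVW}.

We are concerned with the Bessel operator
$$\Delta_\lambda=-x^{-\lambda}\frac d{dx}x^{2\lambda}\frac d{dx}x^{-\lambda},\quad x\in(0,\infty),$$
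whose harmonic analysis goes back to Muckenhoupt and Stein \cite{MS}. For every $\lambda>-1/2$ the Hankel transform $h_\lambda f(x)=\int_0^\infty\sqrt{xy}J_{\lambda-1/2}(xy)f(y)dy$ is a unitary involution of $L^2(0,\infty)$, and we take the self-adjoint realization $\Delta_\lambda=h_\lambda y^2h_\lambda$. We write $W_s^\lambda=e^{-s\Delta_\lambda}$, $P_t^\lambda=e^{-t\sqrt{\Delta_\lambda}}$ and $P_*^\lambda f(x)=\sup_{t>0}\|P_t^\lambda f(x)\|$. For $\beta>0$ we consider
$$G_\B^{\lambda,\beta}f(t,x)=t^\beta\partial_t^\beta P_t^\lambda f(x),\quad t,x>0.$$
Here $\partial_t^\beta$ is the fractional derivative of Segovia and Wheeden \cite{SW}: if $m\in\N$ and $m-1\le\beta<m$,
$$\partial_t^\beta u(t)=\frac{e^{-i\pi(m-\beta)}}{\Gamma(m-\beta)}\int_0^\infty u^{(m)}(t+r)r^{m-\beta-1}dr.$$

Let $X$ be a Banach space. We omit the interval $(0,\infty)$ from the notation for function spaces. The spaces $\Ho(X)$ and $\Bo(X)$ consist of the functions on $(0,\infty)$ whose odd extensions belong to the atomic Hardy space $H^1(\R,X)$ and to $BMO(\R,X)$, respectively (\cite{Fri}, \cite{BCFR}). We norm $\Bo(X)$ by the supremum of the mean oscillations of $f$ over intervals in $(0,\infty)$ and of the means $r^{-1}\int_0^r\|f\|$, $r>0$. Betancor, Castro and Rodr\'iguez-Mesa proved the following result.

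\begin{ThA}[{\cite[Theorem 1.1]{BCR1}}]\label{ThA}
Let $\B$ be UMD, $\beta>0$ and $\lambda\ge1$, and let $E$ be $\Ho$ or $\Bo$. For some $C=C(\B,\beta,\lambda)$,
$$C^{-1}\|f\|_{E(\B)}\le\|G_\B^{\lambda,\beta}f\|_{E(\gamma(H,\B))}\le C\|f\|_{E(\B)},\quad f\in E(\B).$$
\end{ThA}

The same authors showed that these estimates, for $\beta$ and $\beta+1$ together, force $\B$ to be UMD (\cite[Theorem 1.3]{BCR1}). They obtained the $L^p$ version (\cite[Theorem 1.2]{BCR2}) and the upper BMO estimate (\cite[Section 2.2]{BCR1}) for all $\lambda>0$. The restriction $\lambda\ge1$ comes from their gradient estimates for the kernel, and the dependence of the constants on $\lambda$ is not studied there.

Our aim is to settle the role of $\lambda$. We do not assume beforehand that $f\in E(\B)$. Instead we work in the class $\D_\lambda(X)$ of strongly measurable functions such that
$$\int_0^1\|f(y)\|y^\lambda dy+\int_1^\infty\|f(y)\|y^\nu dy<\infty\quad\text{for some }\nu>-\lambda-1.$$
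This class contains $L^2(X)$ and, if $\lambda>0$, also $L^1(X)$ and $\Bo(X)$. The norm of a function that does not belong to the space in question is infinite. We need the Hardy operator and the Gaussian type constants
$$A_\lambda f(x)=\frac{2\lambda+1}{x^{\lambda+1}}\int_0^xy^\lambda f(y)dy,\qquad
\tau_\B(n)=\sup_{\|b_k\|\le1}\Big(\E\Big\|\sum_{k=1}^n\gamma_kb_k\Big\|_\B^2\Big)^{1/2}.$$
Operators in the variable $x$ act on $G_\B^{\lambda,\beta}f(t,x)$ for each fixed $t$. In what follows $\B\ne\{0\}$, and \emph{the constants $c$, $C$ and those implicit in $\sim$ depend only on $\B$ and $\beta$}.

\begin{Th}\label{Th1}
Let $\B$ be UMD, $\beta>0$, $\lambda>-1/2$ and $f\in\D_\lambda(\B)$.

$(i)$ If $\lambda>0$ and $n=\lceil1/\lambda\rceil$, then
\begin{align}
c\|f\|_{\Ho(\B)}&\le\|G_\B^{\lambda,\beta}f\|_{\Ho(\gamma(H,\B))}\le Cn\|f\|_{\Ho(\B)},\label{mainH}\\
\frac{c}{\sqrt n}\|f\|_{\Bo(\B)}&\le\|G_\B^{\lambda,\beta}f\|_{\Bo(\gamma(H,\B))}\le C\tau_\B(n)\|f\|_{\Bo(\B)}.\label{mainB}
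\end{align}

$(ii)$ In the whole range $\lambda>-1/2$,
\begin{align}
\|G_\B^{\lambda,\beta}f\|_{\Ho(\gamma(H,\B))}&\sim\|f\|_{\Ho(\B)}+\|A_\lambda f\|_{L^1(\B)},\label{formH}\\
\|({\rm Id}-A_\lambda)G_\B^{\lambda,\beta}f\|_{\Bo(\gamma(H,\B))}&\sim\|({\rm Id}-A_\lambda)f\|_{\Bo(\B)}.\label{formB}
\end{align}
\end{Th}

In particular, Theorem \ref{ThA} holds for all $\lambda>0$, and a single constant serves for all $\lambda\ge1$. Neither the range nor the orders in part $(i)$ can be improved, whatever the space $\B$.

\begin{Th}\label{Th2}
Let $\B$ be UMD and $\beta>0$.

$(i)$ Let $\lambda>0$ and $n=\lceil1/\lambda\rceil$. The infimum and the supremum of
$$\|G_\B^{\lambda,\beta}f\|_{E(\gamma(H,\B))}\big/\|f\|_{E(\B)},\quad 0\neq f\in E(\B),$$
are $\sim1$ and $\sim n$ when $E=\Ho$. They are $\sim n^{-1/2}$ and $\sim\tau_\B(n)$ when $E=\Bo$.

$(ii)$ If $-1/2<\lambda\le0$, the upper estimate in Theorem \ref{ThA} fails for both spaces, already on bounded functions with compact support in $(0,\infty)$.
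\end{Th}

Thus only one of the four orders depends on the geometry of $\B$. For instance, for $\B=\ell^p$, $1<p<\infty$, the norm of $G_\B^{\lambda,\beta}$ on BMO grows like $\lambda^{-1/\min\{p,2\}}$ as $\lambda\to0$.

Our last result shows that the $L^1$ norm of the square function already controls the Hardy norm.

\begin{Th}\label{Th3}
Let $\B$ be UMD, $\beta>0$, $\lambda>-1/2$ and $f\in\D_\lambda(\B)$. Then
\begin{equation}\label{max}
\|P_*^\lambda f\|_{L^1}\sim\|G_\B^{\lambda,\beta}f\|_{L^1(\gamma(H,\B))}\sim\|P_*^\lambda(G_\B^{\lambda,\beta}f)\|_{L^1},
\end{equation}
where the last maximal function is taken in the norm of $\gamma(H,\B)$. Moreover,
\begin{equation}\label{log}
\|f\|_{\Ho(\B)}\le C\log(2+\lambda)\|G_\B^{\lambda,\beta}f\|_{L^1(\gamma(H,\B))},
\end{equation}
and the order of the logarithm is optimal as $\lambda\to\infty$.
\end{Th}

For scalar functions and fixed $\lambda$, Bessel Hardy spaces are studied in \cite{BDT} and in \cite{PSY}; the latter paper also discusses the equivalence of the maximal and square function definitions. Mei \cite{Mei} has a dimension-free scalar theory of $H^1$ and BMO for symmetric sub-Markov semigroups, which includes a Poisson maximal characterization. The semigroup $W_s^\lambda$ is sub-Markov when $\lambda\ge1$, but not when $0<\lambda<1$. The point of Theorem \ref{Th3} is that it holds for UMD-valued functions and uniformly in $\lambda>-1/2$. We do not determine how our constants depend on $\beta$.

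The proofs have two steps. For $\lambda\ge2$ we combine uniform kernel estimates with a $T1$ argument of the kind used in \cite{BCFST}; the condition on $T1$ follows from homogeneity. Smaller values of $\lambda$ are reached through the identity ${\rm Id}-A_\lambda=-h_{\lambda+2}h_\lambda$, an elementary case of Hankel transplantation (see \cite{Sch}, \cite{NS} and, for scalar Hardy spaces, \cite{Kan}). To lose nothing in this step we prove that $A_\lambda$ is uniformly $L^1$-bounded on the range of $G_\B^{\lambda,\beta}$, although it is not uniformly bounded on $L^1$. For this we adapt the idea of Fefferman and Stein \cite{FS} of viewing the square function as the boundary value of a vector-valued harmonic function. As in \cite{BCR1}, the lower estimates come from the upper ones by polarization.

From now on we write $G^\lambda=G_\B^{\lambda,\beta}$ (also for scalar functions) and $\gamma=\gamma(H,\B)$. A constant $C'$ may depend on $\lambda$ and on the other data fixed in the argument; such constants are used only qualitatively.

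\section{Proof of Theorem \ref{Th1}}

\subsection{}
We first collect some facts about the semigroups and the spaces. Let $W_s(z)=(4\pi s)^{-1/2}e^{-z^2/4s}$ and $\Phi_\lambda(z)=\sqrt{2\pi z}\,e^{-z}I_{\lambda-1/2}(z)$. The heat kernel is
\begin{equation}\label{heat}
W_s^\lambda(x,y)=W_s(x-y)\Phi_\lambda\Big(\frac{xy}{2s}\Big)
=\frac{(xy)^\lambda e^{-(x^2+y^2)/4s}}{4^\lambda s^{\lambda+1/2}}\sum_{k\ge0}\frac{(xy/4s)^{2k}}{k!\,\Gamma(k+\lambda+1/2)},
\end{equation}
and $W_s^\lambda$ fixes the function $y^\lambda$. By the series and the asymptotics of $I_{\lambda-1/2}$ (\cite[Chapter 5]{Leb}),
\begin{equation}\label{Phi0}
0<\Phi_\lambda(z)\le C\min\{1,z\}^\lambda,\quad -1/2<\lambda\le2.
\end{equation}
For $\lambda>2$ the same holds with a constant $C'$.

Put $L^1_\nu(X)=L^1((0,\infty),y^\nu dy;X)$. Then $\D_\lambda(X)$ is the sum of the spaces $L^1_\nu(X)$ with $-\lambda-1<\nu\le\lambda$. For these $\nu$, \eqref{Phi0} gives
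\begin{equation}\label{D1}
\int_0^\infty W_s^\lambda(x,y)y^\nu dy\le C'x^\nu,\quad s,x>0
\end{equation}
(by homogeneity it is enough to take $s=1$). For $x$ in a compact subset of $(0,\infty)$ it also gives
\begin{equation}\label{D2}
W_s^\lambda(x,y)\le C'y^\nu s^{-1/2}\ \ (s\le1),\qquad W_s^\lambda(x,y)\le C'y^\nu s^{-(\nu+\lambda+1)/2}\ \ (s\ge1).
\end{equation}
By \eqref{D1} and symmetry, the operators $W_s^\lambda$, $s>0$, are uniformly bounded on $L^1_\nu(X)$.

Let $\kappa_0(u)=ue^{-u^2/4}/(2\sqrt\pi)$ and $\kappa_\beta(u)=u^\beta\partial_u^\beta\kappa_0(u)$. Then $|\kappa_\beta(u)|\le Cu^\beta e^{-cu^2}$ and $u\kappa_\beta'=\beta\kappa_\beta+\kappa_{\beta+1}$. We define
$$\Lambda_\beta p(t)=\int_0^\infty\kappa_\beta(t/\sqrt s)\,p(s)\frac{ds}s.$$
The subordination formula says that $\Lambda_0$ maps $e^{-s\xi^2}$ to $e^{-t\xi}$. Hence $\Lambda_\beta$ maps $e^{-s\xi^2}$ to $e^{i\pi\beta}(t\xi)^\beta e^{-t\xi}$, and letting $\xi\to0$ we see that $\Lambda_\beta1=0$ for $\beta>0$. By Minkowski's inequality, $\Lambda_\beta$ is bounded on $H$. For $f\in\D_\lambda(X)$, \eqref{D2} and Fubini's theorem give
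$$P_t^\lambda f(x)=\Lambda_0[W_\cdot^\lambda f(x)](t),\qquad G^\lambda f(t,x)=\Lambda_\beta[W_\cdot^\lambda f(x)](t).$$
These functions are continuous in $(t,x)$, and as operators on $L^1_\nu(X)$ they are bounded uniformly in $t$. We fix $\eps=\frac12\min\{\beta,1\}$.

\begin{Lem}\label{sub}
Let $0\le\alpha\le2$ and $p_0\in X$. Suppose that $p:(0,\infty)\to X$ is continuous, with $\|p(s)-p_0\|\le s^{\eps/2}$ and $\|p(s)\|\le s^{-\alpha/2}$ for all $s>0$. Then $Z=\Lambda_\beta p$ satisfies
\begin{gather}
\|Z(t)\|+\|tZ'(t)\|\le C\min\{t^\eps,t^{-\alpha}\},\quad t>0,\label{sub1}\\
\Big\|\int_{1/N}^NZ(t)\frac{dt}t-e^{i\pi\beta}\Gamma(\beta)p_0\Big\|\le C(N^{-\eps}+N^{-\alpha}),\quad N>1.\label{sub2}
\end{gather}
\end{Lem}

\begin{proof}
We have $tZ'=\beta Z+\Lambda_{\beta+1}p$, and both $\Lambda_\beta$ and $\Lambda_{\beta+1}$ annihilate $p_0$. So \eqref{sub1} follows by integrating the two hypotheses against $|\kappa_\beta|+|\kappa_{\beta+1}|$.

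Let $\omega(u)=\int_u^\infty\kappa_\beta(v)dv/v=-\int_0^u\kappa_\beta(v)dv/v$. Then $|\omega(u)|\le Cu^\beta e^{-cu^2}$ and
$$\int_{1/N}^NZ(t)\frac{dt}t=\int_0^\infty\Big[\omega\Big(\frac1{N\sqrt s}\Big)-\omega\Big(\frac N{\sqrt s}\Big)\Big]p(s)\frac{ds}s.$$
This gives \eqref{sub2} with the constant $\int_0^\infty\omega(s^{-1/2})ds/s$ in front of $p_0$. The choice $p(s)=e^{-s}$ shows that this constant is $e^{i\pi\beta}\Gamma(\beta)$.
\end{proof}

We use two kinds of atoms $a\in L^2(X)$, both with $\|a\|_{L^2(X)}\le r^{-1/2}$:
\begin{itemize}
\item[(A1)] $a$ is supported in $(0,r)$;
\item[(A2)] $a$ is supported in $(y_0-r,y_0+r)$, where $r\le y_0/4$, and $\int a=0$.
\end{itemize}
For every Banach space $X$, the norm of $\Ho(X)$ is equivalent to the atomic norm defined by these atoms. For $f\in L^1(X)$ it is also equivalent to $\|P_*^1f\|_{L^1}$; note that $P_t^1f$ is the classical Poisson integral of the odd extension of $f$. See \cite[Proposition 2.1]{BCR1}.

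We also recall that $\|r^{-1}\chi_{(y_0,y_0+r)}\|_{\Ho(\C)}\sim\log(2+y_0/r)$ for $y_0\ge0$ and $r>0$. Suppose that $\|m\|_{L^2(X)}\le r^{-1/2}$ and that $\|m(x)\|\le r|x-y_0|^{-2}$ when $|x-y_0|>2r$. Then $m-(\int m)r^{-1}\chi_{(y_0,y_0+r)}$ is a multiple of a molecule in the sense of \cite{CW}, and the usual decomposition of molecules into atoms works in any $X$. Therefore
\begin{equation}\label{mol}
\|m\|_{\Ho(X)}\le C\Big(1+\Big\|\int_0^\infty m\Big\|\log\Big(2+\frac{y_0}r\Big)\Big).
\end{equation}

\subsection{}\label{large}
In this subsection $\lambda\ge2$. We prove Theorem \ref{ThA} with a constant independent of $\lambda$. Let $K(t;x,y)=\Lambda_\beta[W_\cdot^\lambda(x,y)](t)$ be the kernel of $G^\lambda$. It is symmetric in $x$ and $y$.

\begin{Lem}\label{kernel}
For $z>0$,
\begin{equation}\label{Phi}
\Phi_\lambda(z)+|z\Phi_\lambda'(z)|\le C\min\{1,z/\lambda^2\},\qquad 0\le1-\Phi_\lambda(z)\le\lambda^2/z.
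\end{equation}
Moreover $|K(t;x,y)|\le C/t$ and, for $x\ne y$,
\begin{align}
\|K(\cdot;x,y)\|_H+\sup_sW_s^\lambda(x,y)&\le C\frac{xy}{\lambda^2|x-y|^3},\label{size}\\
\|\partial_xK(\cdot;x,y)\|_H+\sup_s|\partial_xW_s^\lambda(x,y)|&\le\frac C{|x-y|^2}.\label{grad}
\end{align}
\end{Lem}

\begin{proof}
Poisson's integral for $I_{\lambda-1/2}$ can be written as
$$\Phi_\lambda(z)=\int_0^{2z}\Big(1-\frac u{2z}\Big)^{\lambda-1}d\mu(u),\qquad d\mu(u)=\frac{u^{\lambda-1}e^{-u}}{\Gamma(\lambda)}du.$$
Here $\mu$ is a probability measure on $(0,\infty)$, with $\int u\,d\mu=\lambda$ and $\int u^{-1}d\mu=1/(\lambda-1)$. Put $v=u/2z$. The function $z\Phi'_\lambda(z)$ is given by the same integral with $(\lambda-1)v(1-v)^{\lambda-2}$ in place of $(1-v)^{\lambda-1}$. On $(0,1)$ both integrands are at most $C\min\{1,(\lambda v)^{-1}\}$. Also $1-(1-v)_+^{\lambda-1}\le(\lambda-1)v$ for all $v>0$. This proves \eqref{Phi}.

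It follows that $W_s^\lambda(x,y)\le W_s(x-y)$ and $W_s^\lambda(x,y)\le Cxy\lambda^{-2}s^{-3/2}e^{-(x-y)^2/4s}$. With $z=xy/2s$ we have
$$\partial_xW_s^\lambda(x,y)=W_s'(x-y)\Phi_\lambda(z)+W_s(x-y)\frac{z\Phi_\lambda'(z)}x.$$
By considering the cases $x\ge\sqrt s$ and $x<\sqrt s$ we get
$$\frac{|z\Phi'_\lambda(z)|}x\le C\min\Big\{\frac1x,\frac ys\Big\}\le C\Big(\frac1{\sqrt s}+\frac{|x-y|}s\Big).$$
Hence $|\partial_xW_s^\lambda(x,y)|\le Cs^{-1}e^{-(x-y)^2/8s}$. It remains to take suprema and $H$-norms in $s$, and to use that $\Lambda_\beta$ is bounded on $H$.
\end{proof}

We define $S^\lambda$ on $L^2\otimes\gamma$ by $S^\lambda(\phi\otimes R)(x)=R[G^\lambda\phi(\cdot,x)]$.

\begin{Lem}\label{L2}
The operators $G^\lambda:L^2(\B)\to L^2(\gamma)$ and $S^\lambda:L^2(\gamma)\to L^2(\B)$ have norm at most $C$.
\end{Lem}

\begin{proof}
We use two known results. Let $-L$ generate a strongly continuous semigroup of positive contractions on a $\sigma$-finite space $L^2(\Sigma)$, with $L$ injective. By the theorem of Hieber and Pr\"uss (\cite{HP}; see also \cite[Section 10.7]{HNVW}), $L$ has a bounded $H^\infty$-calculus on $L^2(\Sigma,\B)$ on every sector of angle greater than $\pi/2$. The space $L^2(\Sigma,\B)$ has finite cotype, so the square function theorem of Kalton and Weis (\cite[Theorem 10.4.16]{HNVW}) applies to $z^{\beta/2}e^{-\sqrt z}$. It shows that
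$$f\longmapsto(t\sqrt L)^\beta e^{-t\sqrt L}f$$
is bounded from $L^2(\Sigma,\B)$ into $\gamma(H,L^2(\Sigma,\B))=L^2(\Sigma,\gamma)$. Given any sequence $(\lambda_k)$, we apply this to $L=\bigoplus_k\Delta_{\lambda_k}$ on $\Sigma=\N\times(0,\infty)$. Thus the norms of the $G^{\lambda_k}$ are bounded along every sequence, which proves the first assertion.

The symmetry of $K$ gives, for $F\in L^2\otimes\gamma$ and $\phi\in L^2$,
\begin{equation}\label{dual}
\int_0^\infty S^\lambda F(x)\phi(x)dx=\int_0^\infty F(y)[G^\lambda\phi(\cdot,y)]dy.
\end{equation}
Therefore $\int\langle S^\lambda F,g\rangle=\int\sum_k\langle F(y)e_k,G^\lambda g(\cdot,y)e_k\rangle dy$ for $g\in L^2\otimes\B^*$. The sum is bounded in modulus by $\|F(y)\|_\gamma\|G^\lambda g(\cdot,y)\|_{\gamma(H,\B^*)}$. Since $\B^*$ is UMD, the second assertion follows from the first.
\end{proof}

We treat both operators at once. Let $T$ be $G^\lambda$, with $(X,Y)=(\B,\gamma)$, or $S^\lambda$, with $(X,Y)=(\gamma,\B)$. For $h\in H$ and $v\in X$, let $h\cdot v$ mean $h\otimes v$ in the first case and $v[h]$ in the second. Then $\|h\cdot v\|_Y\le\|h\|_H\|v\|_X$ and $T(\phi\otimes v)(x)=G^\lambda\phi(\cdot,x)\cdot v$. By density,
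$$Tf(x)=\int_0^\infty K(\cdot;x,y)\cdot f(y)dy$$
for $f\in L^2(X)$ and almost every $x$ outside the support of $f$. For $f\in\Bo(X)$ we define $Tf$ on $(0,r)$ by
\begin{equation}\label{defB}
Tf(x)=T(f\chi_{(0,2r)})(x)+\int_{2r}^\infty K(\cdot;x,y)\cdot f(y)dy.
\end{equation}
The integral converges by \eqref{size}. The definition does not depend on $r$, and for $T=G^\lambda$ it agrees with the pointwise one, by Fubini's theorem.

\begin{Lem}\label{T1}
We have $\|Tf\|_{\Bo(Y)}\le C\|f\|_{\Bo(X)}$, and $\|Ta\|_{\Ho(Y)}\le C$ for every atom $a$.
\end{Lem}

\begin{proof}
Let $\|f\|_{\Bo(X)}\le1$. The integral in \eqref{defB} has norm at most $Cr\int_{2r}^\infty\|f(y)\|y^{-2}dy\le C$. With Lemma \ref{L2} and the John--Nirenberg inequality we get
\begin{equation}\label{Bi}
\frac1r\int_0^r\|Tf(x)\|_Ydx\le C,\quad r>0.
\end{equation}

Let $\theta(x)=G^\lambda1(\cdot,x)$. By homogeneity $G^\lambda1(t,x)=\vartheta_\beta(t/x)$ for some function $\vartheta_\beta$, so $\|\theta(x)\|_H$ does not depend on $x$. Then \eqref{Bi} shows that $\|\vartheta_\beta\|_H\le C$. The same is true for $\beta+1$, and $t\vartheta_\beta'=\beta\vartheta_\beta+\vartheta_{\beta+1}$. Hence
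\begin{equation}\label{theta}
\|\theta(x)-\theta(x')\|_H\le C|\log(x/x')|.
\end{equation}

In view of \eqref{Bi}, we only have to bound the mean oscillation of $Tf$ over $I=(y_0-r,y_0+r)$ with $r\le y_0/4$. Let $f_I$ be the mean of $f$ on $I$. On $I$ we have
$$Tf=T((f-f_I)\chi_{2I})+T((f-f_I)\chi_{(0,\infty)\setminus2I})+\theta\cdot f_I.$$
The first term is controlled by Lemma \ref{L2} and the John--Nirenberg inequality. By \eqref{grad}, the oscillation of the second is at most
$$Cr\int_{(0,\infty)\setminus2I}\frac{\|f(y)-f_I\|}{|y-y_0|^2}dy\le C.$$
Since $\|f_I\|\le C\log(y_0/r)$, \eqref{theta} bounds the oscillation of the third by $C(r/y_0)\log(y_0/r)\le C$.

Now let $a$ be an atom, and put $y_0=0$ in the case (A1). Then $\|Ta\|_{L^2(Y)}\le Cr^{-1/2}$, and $\|Ta(x)\|\le Cr|x-y_0|^{-2}$ for $|x-y_0|>2r$. The last bound follows from \eqref{size} for (A1), and from \eqref{grad} and symmetry for (A2). Thus \eqref{mol} settles the case (A1). In the case (A2) we have
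$$\int_0^\infty Ta(x)dx=\int_0^\infty\theta(y)\cdot a(y)dy=\int_0^\infty(\theta(y)-\theta(y_0))\cdot a(y)dy.$$
The first equality follows from Fubini's theorem when $a$ is scalar, and in general by density. By \eqref{theta} this integral has norm at most $Cr/y_0$, and \eqref{mol} finishes the proof.
\end{proof}

\begin{Prop}\label{P1}
If $\lambda\ge2$, $f\in\D_\lambda(\B)$ and $E$ is $\Ho$ or $\Bo$, then $\|G^\lambda f\|_{E(\gamma)}\sim\|f\|_{E(\B)}$.
\end{Prop}

\begin{proof}
The upper estimate follows from Lemma \ref{T1}. In the Hardy case, $G^\lambda$ can be applied term by term to an atomic decomposition because $|K(t;x,y)|\le C/t$.

For the converse let $\phi\in C_c^\infty(0,\infty)$. Since $W_s^\lambda\phi-\phi=-\int_0^sW_\sigma^\lambda\Delta_\lambda\phi\,d\sigma$, \eqref{D1} and \eqref{D2} give, for $-\lambda-1<\nu\le\lambda$,
\begin{equation}\label{test}
|W_s^\lambda\phi(y)-\phi(y)|\le C'\min\{s,1\}y^\nu,\qquad|W_s^\lambda\phi(y)|\le C'(1+s)^{-(\nu+\lambda+1)/2}y^\nu.
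\end{equation}
Taking $\nu=0$ in \eqref{test}, we see from \eqref{sub1} that $\|G^\lambda\phi(\cdot,y)\|_H$ is bounded in $y$. With \eqref{size} we get $\|G^\lambda\phi(\cdot,y)\|_H\le C'(1+y)^{-2}$.

Let $p(s)=\int fW_s^\lambda\phi$. Fubini's theorem and the spectral theorem, applied to $\phi$, give
$$\int_0^\infty G^\lambda f(t,y)G^\lambda\phi(t,y)dy=4^{-\beta}\Lambda_{2\beta}p(2t).$$
By \eqref{test} we may apply \eqref{sub2}, with $2\beta$ in place of $\beta$, to a multiple of $s\mapsto p(4s)$. Thus
\begin{equation}\label{repr}
\lim_{N\to\infty}\int_{1/N}^N\int_0^\infty G^\lambda f(t,y)G^\lambda\phi(t,y)dy\frac{dt}t=c_\beta\int_0^\infty f\phi,\qquad c_\beta=\frac{e^{2\pi i\beta}\Gamma(2\beta)}{4^\beta}.
\end{equation}

Suppose that $F=G^\lambda f\in E(\gamma)$. If $E=\Bo$, let $g=S^\lambda F$. If $E=\Ho$, take an atomic decomposition $F=\sum c_ja_j$ with $\sum|c_j|\le C\|F\|_{E(\gamma)}$, and let $g=\sum c_jS^\lambda a_j$. In both cases $\|g\|_{E(\B)}\le C\|F\|_{E(\gamma)}$. By the bound for $G^\lambda\phi$, \eqref{dual} extends to $\int g\phi=\int F(y)[G^\lambda\phi(\cdot,y)]dy$. After applying any $b^*\in\B^*$, the right side is an absolutely convergent double integral, and \eqref{repr} evaluates it. Hence $g=c_\beta f$.
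\end{proof}

\subsection{}\label{trans}
We now prove part $(ii)$. Let
$$A_\lambda^*g(x)=(2\lambda+1)x^\lambda\int_x^\infty y^{-\lambda-1}g(y)dy,\qquad U_\lambda={\rm Id}-A_\lambda,\qquad U_\lambda^*={\rm Id}-A_\lambda^*.$$

\begin{Lem}\label{inter}
Let $\lambda>-1/2$ and $f\in\D_\lambda(X)$. Then $U_\lambda f\in\D_{\lambda+2}(X)$ and
$$U_\lambda^*U_\lambda f=f,\qquad U_\lambda P_t^\lambda f=P_t^{\lambda+2}U_\lambda f,\qquad U_\lambda G^\lambda f=G^{\lambda+2}U_\lambda f.$$
\end{Lem}

\begin{proof}
The positive operators $A_\lambda^*A_\lambda$ and $A_\lambda+A_\lambda^*$ both have the kernel $(2\lambda+1)(xy)^\lambda\max\{x,y\}^{-2\lambda-1}$. This gives the first identity.

With $\alpha=\lambda-1/2$, the formulas $(z^{\alpha+1}J_{\alpha+1})'=z^{\alpha+1}J_\alpha$ and $J_\alpha+J_{\alpha+2}=2(\alpha+1)z^{-1}J_{\alpha+1}$ show that $A_\lambda h_\lambda=h_\lambda+h_{\lambda+2}$ on $C_c(0,\infty)$. By Hardy's inequality $A_\lambda$ is bounded on $L^2$. Hence $U_\lambda=-h_{\lambda+2}h_\lambda$, and $U_\lambda W_s^\lambda=W_s^{\lambda+2}U_\lambda$ on $L^2$.

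For $-\lambda-1<\nu\le\lambda$ we have $\|A_\lambda f(x)\|\le C'x^{-\nu-1}\|f\|_{L^1_\nu(X)}$. So $A_\lambda$ maps $L^1_\nu(X)$ continuously into $L^1_{\nu-1}(X)+L^1_{\nu+1}(X)\subset\D_{\lambda+2}(X)$. By density and \eqref{D1}, the identity $U_\lambda W_s^\lambda=W_s^{\lambda+2}U_\lambda$ extends to $L^1_\nu(X)$. Applying $\Lambda_0$ and $\Lambda_\beta$ finishes the proof.
\end{proof}

\begin{Lem}\label{hardy}
Let $-1/2<\lambda\le2$ and $g\in\D_\lambda(X)$. Then
\begin{itemize}
\item[$(a)$] $\|U_\lambda g\|_{\Ho(X)}\sim\|g\|_{\Ho(X)}+\|A_\lambda g\|_{L^1(X)}$;
\item[$(b)$] $\sup_x\|A_\lambda g(x)\|\le C\|g\|_{\Bo(X)}$;
\item[$(c)$] $\|g\|_{\Bo(X)}\le C\lambda^{-1}\|U_\lambda g\|_{\Bo(X)}$, provided that $\lambda>0$.
\end{itemize}
The same holds with $X=\gamma$ for $g=G^\lambda f$, $f\in\D_\lambda(\B)$.
\end{Lem}

\begin{proof}
Let $I_k=(2^k,2^{k+1})$. Atoms of type (A1) show that $\|u\|_{\Ho}\le C\sum_k2^k\|u\|_{L^\infty(I_k)}$. Since $\lambda+1>1/2$, it follows that
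$$\|A_\lambda^*u\|_{\Ho}\le C\sum_k2^{k(\lambda+1)}\int_{2^k}^\infty y^{-\lambda-1}\|u(y)\|dy\le C\|u\|_{L^1}.$$
As $g=U_\lambda^*U_\lambda g$ and $A_\lambda g=g-U_\lambda g$, the right side of $(a)$ is at most $C\|U_\lambda g\|_{\Ho}$. For $x\in I_k$ and $x'\in I_{k-1}$ we have
$$A_\lambda g(x)=\Big(\frac{x'}x\Big)^{\lambda+1}A_\lambda g(x')+\frac{2\lambda+1}{x^{\lambda+1}}\int_{x'}^xy^\lambda g(y)dy.$$
Averaging in $x'$ and summing in $k$, we get $\|A_\lambda g\|_{\Ho}\le C(\|A_\lambda g\|_{L^1}+\|g\|_{L^1})$. This proves $(a)$.

Splitting the integrals dyadically gives
$$\|A_\lambda g(x)\|\le C\sum_{k\ge0}2^{-k(\lambda+1)}\|g\|_{\Bo},\qquad\|A_\lambda^*u(x)\|\le C\sum_{k\ge0}2^{-k\lambda}\|u\|_{\Bo}.$$
The first bound is $(b)$, and the second, with $u=U_\lambda g$, yields $(c)$. For $g=G^\lambda f$ the identities used above hold for each $t$, and Minkowski's inequality gives the same estimates.
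\end{proof}

Interchanging the order of integration we get
\begin{equation}\label{AL1}
\|A_\lambda g\|_{L^1}\le(2+1/\lambda)\|g\|_{L^1},\quad\lambda>0,
\end{equation}
with equality when $g\ge0$. The next two lemmas remove the factor $1/\lambda$ when $g$ is a square function.

\begin{Lem}\label{FS}
Let $\lambda>-1/2$, $f\in\D_\lambda(\B)$ and $F=G^\lambda f$. Then
\begin{equation}\label{shift}
P_\sigma^\lambda F(t,x)=\Big(\frac t{t+\sigma}\Big)^\beta F(t+\sigma,x),
\end{equation}
and
$$\Big\|\frac1s\int_r^sP_\sigma^\lambda F(\cdot,x)d\sigma\Big\|_\gamma\le C\|F(\cdot,x)\|_\gamma,\quad 0<r<s,\ x>0.$$
\end{Lem}

\begin{proof}
Identity \eqref{shift} holds on $L^2$ by the spectral theorem, and it extends to $L^1_\nu(\B)$ by density. So the function to be estimated is $V[F(\cdot,x)]$, where
$$Vh(t)=\frac1s\int_{t+r}^{t+s}\Big(\frac tu\Big)^\beta h(u)du.$$
The norm of $V$ on $L^\infty$ is at most $1$. Its norm on $L^1(dt/t)$ is at most
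$$\sup_{u>0}\frac u{\beta s}\big(1-(1-s/u)_+^\beta\big)\le\max\{1,1/\beta\}.$$
Hence $\|V\|_{H\to H}\le C$, and the ideal property applies.
\end{proof}

\begin{Lem}\label{key}
Let $-1/2<\lambda\le2$. There are a number $b_\lambda\ge c$ and a kernel $R_\lambda$, with $\sup_y\int_0^\infty|R_\lambda(x,y)|dx\le C$, such that
$$b_\lambda A_\lambda g(x)=\frac1x\int_x^{2x}P_\sigma^\lambda g(x)d\sigma-\int_0^\infty R_\lambda(x,y)g(y)dy,\quad g\in\D_\lambda(X),\ x>0.$$
\end{Lem}

\begin{proof}
Let $\bar\kappa(u)=\int_1^2\kappa_0(\sigma u)d\sigma$, so that $0<\bar\kappa(u)\le Cue^{-u^2/4}$. The first term on the right has the kernel
$$B(x,y)=\int_0^\infty\bar\kappa(x/\sqrt s)W_s^\lambda(x,y)\frac{ds}s.$$
We set
$$b_\lambda=\frac1{2\cdot4^\lambda\,\Gamma(\lambda+3/2)}\int_0^\infty\bar\kappa(s^{-1/2})e^{-1/4s}s^{-\lambda-1/2}\frac{ds}s,$$
which is continuous and positive on $[-1/2,2]$, and
$$R_\lambda(x,y)=B(x,y)-b_\lambda(2\lambda+1)y^\lambda x^{-\lambda-1}\chi_{\{y<x\}}.$$
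This kernel is homogeneous of degree $-1$, so we have to bound $\int_0^\infty|R_\lambda(1,y)|dy/y$.

For $y\ge1$, \eqref{Phi0} gives $W_s^\lambda(1,y)\le C(W_s(1-y)+y^{-1/2})$. Hence $\int_1^\infty B(1,y)dy/y\le C$.

For $y<1$ we use the series in \eqref{heat}. Since $\Gamma(k+\lambda+1/2)\ge c(k-1)!$ for $k\ge1$, the sum of the terms with $k\ge1$ is at most $C(y/s)^2e^{y/2s}$. Consequently,
$$\Big|W_s^\lambda(1,y)-\frac{y^\lambda e^{-1/4s}}{4^\lambda\Gamma(\lambda+1/2)s^{\lambda+1/2}}\Big|\le C\frac{y^{\lambda+2}}{s^{\lambda+1/2}}\Big(\frac1s+\frac1{s^2}\Big).$$
We integrate against $\bar\kappa(s^{-1/2})ds/s$ and use $(2\lambda+1)\Gamma(\lambda+1/2)=2\Gamma(\lambda+3/2)$. The result is $|R_\lambda(1,y)|\le Cy^{\lambda+2}\le Cy^{3/2}$.
\end{proof}

Applying Lemma \ref{key} to $G^\lambda f(t,\cdot)$ for each $t$, and then Lemma \ref{FS}, we obtain
\begin{equation}\label{AG}
\|A_\lambda G^\lambda f\|_{L^1(\gamma)}\le C\|G^\lambda f\|_{L^1(\gamma)},\quad-1/2<\lambda\le2.
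\end{equation}

We can now finish part $(ii)$. For $1\le\lambda<2$, Lemma \ref{hardy} and \eqref{AL1} show that $\|U_\lambda g\|_E\sim\|g\|_E$ for both spaces $E$. By Lemma \ref{inter}, Proposition \ref{P1} therefore extends to all $\lambda\ge1$. Since $\lambda+2>1$ whenever $\lambda>-1/2$, a second use of Lemma \ref{inter} gives
$$\|U_\lambda G^\lambda f\|_{E(\gamma)}=\|G^{\lambda+2}U_\lambda f\|_{E(\gamma)}\sim\|U_\lambda f\|_{E(\B)},\quad\lambda>-1/2.$$
For $E=\Bo$ this is \eqref{formB}. Let $E=\Ho$ and $\lambda\le2$. By Lemma \ref{hardy}$(a)$ and \eqref{AG}, the left side is $\sim\|G^\lambda f\|_{\Ho(\gamma)}$. By Lemma \ref{hardy}$(a)$, the right side is comparable to the right side of \eqref{formH}. Finally, for $\lambda>2$, \eqref{formH} follows from Proposition \ref{P1} and \eqref{AL1}.

\subsection{}
We turn to part $(i)$. Estimate \eqref{mainH} follows from \eqref{formH} and \eqref{AL1}. For $\lambda\ge2$, \eqref{mainB} is Proposition \ref{P1}.

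Let $0<\lambda<2$, so that $1\le n\lambda\le3$. By \eqref{formB} and Lemma \ref{hardy}$(b)$, $(c)$, if $G^\lambda f\in\Bo(\gamma)$ then $f\in\Bo(\B)$. So we may assume that $\|f\|_{\Bo(\B)}=1$. Writing ${\rm Id}=U_\lambda+A_\lambda$ and using \eqref{formB} and Lemma \ref{hardy}$(b)$, we get
\begin{align}
\|G^\lambda f\|_{\Bo(\gamma)}&\le C+C\sup_x\|A_\lambda G^\lambda f(\cdot,x)\|_\gamma,\label{red1}\\
1&\le C\|G^\lambda f\|_{\Bo(\gamma)}+C\sup_x\|A_\lambda f(x)\|.\label{red2}
\end{align}
All the norms involved are invariant under dilations. It is therefore enough to estimate the terms inside the suprema at $x=1$.

Let $\varphi(y)=y^\lambda\chi_{(0,1)}(y)$. Then $Z(t):=A_\lambda G^\lambda f(t,1)=\Lambda_\beta p(t)$, where
$$p(s)=(2\lambda+1)\int_0^\infty f\,W_s^\lambda\varphi.$$
Put $p_0=A_\lambda f(1)=(2\lambda+1)\int f\varphi$. Since $W_s^\lambda$ fixes $y^\lambda$,
$$W_s^\lambda\varphi(y)-\varphi(y)=\begin{cases}\int_0^1W_s^\lambda(y,z)z^\lambda dz,&y>1,\\[2pt]-\int_1^\infty W_s^\lambda(y,z)z^\lambda dz,&y<1.\end{cases}$$
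For $s\le1$, \eqref{Phi0} bounds the modulus of this by $Ce^{-(y-1)^2/8s}$. The Cauchy--Schwarz and John--Nirenberg inequalities then give $\|p(s)-p_0\|\le Cs^{1/4}$. For $s\ge1$, \eqref{Phi0} gives $W_s^\lambda\varphi(y)\le Cs^{-(\lambda+1)/2}e^{-cy^2/s}$, so $\|p(s)\|\le Cs^{-\lambda/2}$. As $\|p_0\|\le C$, Lemma \ref{sub} applies to $p/C$ with $\alpha=\lambda$.

\emph{The upper estimate.} Let $Y(v)=Z(e^v)$ and $Q_j=[jn,(j+1)n)$, $j\in\Z$. With $k$ running over the $n$ integers in $Q_j$,
$$\chi_{Q_j}Y=\sum_k\chi_{[k,k+1)}Y(k)+\int_0^1\sum_k\chi_{[k+\sigma,k+1)}Y'(k+\sigma)\,d\sigma.$$
The characteristic functions in each sum are orthogonal and have a common $L^2$ norm at most $1$. Hence
$$\|\chi_{Q_j}Y\|_{\gamma(L^2(\R),\B)}\le2\tau_\B(n)\sup_{Q_j}(\|Y\|+\|Y'\|).$$
By \eqref{sub1}, the supremum is at most $Ce^{-j}$ for $j\ge0$ and at most $Ce^{\eps j}$ for $j<0$. Summing in $j$ gives $\|Z\|_\gamma\le C\tau_\B(n)$. With \eqref{red1} this is the upper estimate in \eqref{mainB}.

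\emph{The lower estimate.} Take $N=e^{Mn}$ in \eqref{sub2}, where $M\geq1$. Since $\|\chi_{(1/N,N)}\|_H=(2Mn)^{1/2}$, Lemma \ref{hardy}$(b)$ yields
$$\Gamma(\beta)\|A_\lambda f(1)\|\le(2Mn)^{1/2}\|Z\|_\gamma+Ce^{-\eps M}\le C(Mn)^{1/2}\|G^\lambda f\|_{\Bo(\gamma)}+Ce^{-\eps M}.$$
We insert this in \eqref{red2} and choose $M$, depending only on $\B$ and $\beta$, so large that the last term is absorbed. We obtain $1\le C\sqrt n\,\|G^\lambda f\|_{\Bo(\gamma)}$. Theorem \ref{Th1} is proved.

\section{Proof of Theorem \ref{Th2}}

For $\lambda\ge2$ we have $n=1$, and the result follows from Theorem \ref{Th1}. So let $-1/2<\lambda<2$, and put $\eta=\chi_{(1,2)}$. Scalar examples become $\B$-valued after multiplication by a unit vector.

\subsection{}
We begin with the Hardy space. If $f\ne0$ is bounded, supported in $[1,2]$ and $\int y^\lambda f(y)dy=0$, then $A_\lambda f$ is supported in $[1,2]$ and $\|A_\lambda f\|_{L^1}\le C\|f\|_{L^1}$. By \eqref{formH}, $\|G^\lambda f\|_{\Ho(H)}\le C\|f\|_{\Ho(\C)}$. On the other hand, $\|A_\lambda\eta\|_{L^1}$ equals $2+1/\lambda$ if $\lambda>0$ and is infinite if $\lambda\le0$. By \eqref{formH} again, all the assertions about $\Ho$ follow.

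\subsection{}
Next we consider the infimum for $\Bo$. Let $0<\lambda<2$ and $p(s)=W_s^{\lambda+2}1(1)$. From \eqref{Phi} we get
$$0\le1-p(s)\le\int_{-\infty}^{1/2}W_s(1-y)dy+Cs\le Cs,$$
and $p(s)\le C\int_0^\infty W_s(1-y)\,y\,s^{-1}dy\le Cs^{-1/2}$ for $s\ge1$. Also $0\le p\le1$. By \eqref{sub1}, $G^{\lambda+2}1(t,x)=\vartheta(t/x)$, where $|\vartheta(t)|\le C\min\{t^\eps,t^{-1}\}$.

Since $U_\lambda1=-\lambda/(\lambda+1)$, Lemma \ref{inter} gives $G^\lambda1=-\frac\lambda{\lambda+1}U_\lambda^*G^{\lambda+2}1$. Explicitly,
$$G^\lambda1(t,x)=-\frac\lambda{\lambda+1}\Big[\vartheta\Big(\frac tx\Big)-(2\lambda+1)\int_1^\infty v^{-\lambda}\vartheta\Big(\frac t{xv}\Big)\frac{dv}v\Big].$$
We have $\|v^{-\lambda}\chi_{(1,\infty)}\|_H=(2\lambda)^{-1/2}$ and $\|\vartheta\|_{L^1(dt/t)}\le C$. Young's inequality then gives $\sup_x\|G^\lambda1(\cdot,x)\|_H\le C\sqrt\lambda$. As $\|1\|_{\Bo(\C)}=1$, the infimum is at most $Cn^{-1/2}$.

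\subsection{}
It remains to study the supremum for $\Bo$. In this subsection only, the constants may depend on $\lambda$ when $\lambda<0$; they are uniform for $0\le\lambda<2$. For $0<r\le1/2$ let
$$u_r(t)=r^{-\lambda}A_\lambda G^\lambda\eta(t,r)=\Lambda_\beta p_r(t),\qquad p_r(s)=r^{-\lambda}A_\lambda W_s^\lambda\eta(r).$$
The number $p_r(s)$ is the mean of $x^{-\lambda}W_s^\lambda\eta(x)$ over $(0,r)$ with respect to $x^{2\lambda}dx$. Put $\alpha=\min\{1,2\lambda+1\}$. By \eqref{Phi0} and the first term of the series in \eqref{heat},
$$0\le p_r(s)\le C\min\{s,s^{-\alpha/2}\}\quad(s>0),\qquad p_r(s)\ge c\quad(1\le s\le2).$$
Lemma \ref{sub}, with $p_0=0$, gives
\begin{equation}\label{ur}
|u_r(t)|\le C\min\{t^\eps,t^{-\alpha}\}.
\end{equation}

Let $\delta=\alpha/2$. By Fubini's theorem,
$$\int_0^\infty u_r(t)t^\delta\frac{dt}t=\Big(\int_0^\infty\kappa_\beta(u)u^\delta\frac{du}u\Big)\int_0^\infty p_r(s)s^{\delta/2}\frac{ds}s.$$
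The same computation for $e^{-s}$ shows that the first factor is $e^{i\pi\beta}\Gamma(\beta+\delta)/\Gamma(\delta/2)\ne0$. So the left side has modulus at least $c$. By \eqref{ur}, at most half of this amount comes from outside a fixed compact subset of $(0,\infty)$. Hence
\begin{equation}\label{urlow}
\|u_r\|_H\ge c,\quad0<r\le1/2.
\end{equation}

If $\lambda<0$, then $\|A_\lambda G^\lambda\eta(\cdot,r)\|_H\ge cr^\lambda\to\infty$ as $r\to0$. By Lemma \ref{hardy}$(b)$, $G^\lambda\eta\notin\Bo(H)$.

Now let $0\le\lambda<2$, and let $n$ be any positive integer with $n\lambda\le3$. Given $b_1,\dots,b_n$ in the unit ball of $\B$ and $L\ge2$, we put
$$f(y)=\sum_{k=1}^n\eta(y/L^k)\,b_k.$$
Then $\|f\|_{L^\infty(\B)}\le1$ and, by homogeneity,
$$A_\lambda G^\lambda f(t,1)=\sum_{k=1}^nL^{-k\lambda}z_k(t)b_k,\qquad z_k(t)=u_{L^{-k}}(t/L^k).$$
By \eqref{urlow} and \eqref{ur}, $\|z_k\|_H\ge c$ and $|\langle z_j,z_k\rangle_H|\le CL^{-\eps|j-k|/2}$. We fix $L$, depending only on $\beta$, so large that $\|\sum_k\zeta_kz_k\|_H^2\ge c\sum_k|\zeta_k|^2$ for all scalars $\zeta_k$. Since $L^{-k\lambda}\ge L^{-3}$, there is an operator on $H$ of norm at most $C$ that maps each $L^{-k\lambda}z_k$ to $e_k$. The ideal property and Lemma \ref{hardy}$(b)$ give
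$$\Big(\E\Big\|\sum_{k=1}^n\gamma_kb_k\Big\|^2\Big)^{1/2}\le C\|A_\lambda G^\lambda f(\cdot,1)\|_\gamma\le C\|G^\lambda f\|_{\Bo(\gamma)}.$$
Thus the supremum is at least $c\tau_\B(n)$. For $\lambda>0$ we take $n=\lceil1/\lambda\rceil$. For $\lambda=0$ the integer $n$ is arbitrary, and $\tau_\B(n)\ge\sqrt n$. This completes the proof of Theorem \ref{Th2}.

\section{Proof of Theorem \ref{Th3}}

\subsection{}
Suppose first that $\lambda\ge2$. We use local atoms at the scale $x/\lambda$, as in the theory of Hardy spaces for Schr\"odinger operators \cite{DZ}. Let $q=1+1/\lambda$ and $J_j=[q^j,q^{j+1})$, $j\in\Z$. We add a third kind of atom:
\begin{itemize}
\item[(A3)] $a$ is supported in some $J_j$ and $\|a\|_{L^2(X)}\le|J_j|^{-1/2}$.
\end{itemize}
Let $\Hl(X)\subset L^1(X)$ be the atomic space defined by (A1), (A2) and (A3). By \eqref{mol},
\begin{equation}\label{Hlog}
\|F\|_{\Ho(X)}\le C\log(2+\lambda)\|F\|_{\Hl(X)}.
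\end{equation}

\begin{Lem}\label{loc}
For $f\in\D_\lambda(\B)$ we have $\|G^\lambda f\|_{\Hl(\gamma)}\sim\|f\|_{\Hl(\B)}$. For every Banach space $X$, $\|P_*^\lambda F\|_{L^1}\le C\|F\|_{\Hl(X)}$.
\end{Lem}

\begin{proof}
Let $a$ be an (A3) atom on $J_i$, let $y_i=q^i$, and let $T$ be as in Subsection \ref{large}. If $x\in J_j$ and $|j-i|\ge2$, then $|x-y_i|\ge y_i/(\lambda+1)$, and \eqref{size} gives
$$\|Ta(x)\|+P_*^\lambda a(x)\le C\frac{xy_i}{\lambda^2|x-y_i|^3}.$$
The right side is comparable to a constant on each of these $J_j$, and its integral over their union is at most $C$. On the three remaining intervals we use Lemma \ref{L2}. Thus $\sum_j|J_j|^{1/2}\|Ta\|_{L^2(J_j,Y)}\le C$, and so $\|Ta\|_{\Hl(Y)}\le C$. By Lemma \ref{T1}, the same bound holds for the other two kinds of atoms. The proof of Proposition \ref{P1} now applies without change to $E=\Hl$.

Since $W_s^\lambda(x,y)\le W_s(x-y)$, the operator $P_*^\lambda$ is dominated by the Hardy--Littlewood maximal operator $\mathcal M$. This controls $P_*^\lambda a$ near the support of any atom $a$. Away from the support we use the bound above for (A3). For (A1) and (A2) we use $P_*^\lambda a(x)\le Cr|x-y_0|^{-2}$, which follows from \eqref{size} and \eqref{grad}. Hence $\|P_*^\lambda a\|_{L^1}\le C$ for every atom.
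\end{proof}

For the converse we need a smaller maximal function, suggested by Lemma \ref{FS}:
$$\mathcal N^\lambda F(x)=\sup_{0<r<s}\Big\|\frac1s\int_r^sP_\sigma^\lambda F(x)d\sigma\Big\|\le P_*^\lambda F(x).$$

\begin{Prop}\label{P2}
For every Banach space $X$ and every $F\in L^1(X)$,
$$\|F\|_{\Hl(X)}\le C\big(\|F\|_{L^1(X)}+\|\mathcal N^\lambda F\|_{L^1}\big).$$
\end{Prop}

\begin{proof}
Let $\Pi F$ be the function that equals, on each $J_j$, the mean of $F$ over $J_j$. Then $\|\Pi F\|_{\Hl(X)}\le\|F\|_{L^1(X)}$. Extend $F_1=F-\Pi F$ by zero to $\R$, and let $u(\sigma,x)$ be its classical Poisson integral. We also extend $W_s^\lambda(x,y)$ by zero to $x\le0$. Then
$$u(\sigma,x)-P_\sigma^\lambda F(x)=\Lambda_0\Big[\int_0^\infty D_\cdot(x,y)F(y)dy\Big](\sigma),$$
where, for $y\in J_j$,
$$D_s(x,y)=W_s(x-y)-\frac1{|J_j|}\int_{J_j}W_s(x-z)dz-W_s^\lambda(x,y).$$

Put $\rho=y/\lambda$, so that $2\rho/3\le|J_j|\le\rho$. If $|x-y|\le\rho$, then $x\ge y/2$, and \eqref{Phi} gives
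$$|W_s(x-y)-W_s^\lambda(x,y)|\le Cs^{-1/2}\min\{1,s/\rho^2\}\le C/\rho.$$
Hence $|D_s(x,y)|\le C/\rho$. If $|x-y|>\rho$, the first two terms of $D_s$ differ by at most $C\rho|x-y|^{-2}$, and the third is bounded by \eqref{size}. It follows that $\int_\R\sup_s|D_s(x,y)|dx\le C$. Therefore the function
$$N_0(x)=\sup_{0<r<s}\Big\|\frac1s\int_r^su(\sigma,x)d\sigma\Big\|$$
satisfies $\|N_0\|_{L^1(\R)}\le\|\mathcal N^\lambda F\|_{L^1}+C\|F\|_{L^1(X)}$.

We now pass from $N_0$ to the radial maximal function of $u$. We use the Hardy--Littlewood lemma (\cite[Lemma 2, p.~172]{FS}): if $v$ is harmonic in a disc, then $|v|^{1/2}$ at the centre is at most $C$ times the mean of $|v|^{1/2}$ over the disc. Fix $s>0$, $x\in\R$, $0<h<s$ and a norm one functional $x^*\in X^*$. The function
$$v(\sigma,z)=\Big\langle\int_\sigma^{\sigma+h}u(\tau,z)d\tau,x^*\Big\rangle$$
is harmonic in the upper half-plane. On the disc with centre $(s,x)$ and radius $s/2$ it satisfies $|v(\sigma,z)|\le3sN_0(z)$. By the lemma, $|v|\le Cs\,[\mathcal M(N_0^{1/2})(x)]^2$ on the concentric disc of radius $s/4$. The interior gradient estimate then gives
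$$|\langle u(s+h,x)-u(s,x),x^*\rangle|=|\partial_\sigma v(s,x)|\le C[\mathcal M(N_0^{1/2})(x)]^2.$$
Taking the supremum in $x^*$ and averaging over $h\in(0,s)$, we get
$$\sup_{s>0}\|u(s,x)\|\le2N_0(x)+C[\mathcal M(N_0^{1/2})(x)]^2.$$
Since $\mathcal M$ is bounded on $L^2(\R)$, the left side has $L^1(\R)$ norm at most $C\|N_0\|_{L^1(\R)}$. Finally, $P_\sigma^1F_1(x)=u(\sigma,x)-u(\sigma,-x)$ for $x>0$. Hence
$$\|F_1\|_{\Hl(X)}\le C\|F_1\|_{\Ho(X)}\le C\|P_*^1F_1\|_{L^1}\le C\|N_0\|_{L^1(\R)}.\qedhere$$
\end{proof}

Let $f\in\D_\lambda(\B)$ and $F=G^\lambda f$. By \eqref{test}, $P_t^\lambda f\to f$ in the sense of distributions as $t\to0$, so $\|f\|_{L^1(\B)}\le\|P_*^\lambda f\|_{L^1}$. Lemma \ref{loc} and Proposition \ref{P2} then give
$$\|P_*^\lambda f\|_{L^1}\sim\|f\|_{\Hl(\B)}\sim\|F\|_{\Hl(\gamma)}.$$
By \eqref{shift} and Fatou's lemma, $\|F(\cdot,x)\|_\gamma\le P_*^\lambda F(x)$. By Lemma \ref{FS}, $\mathcal N^\lambda F(x)\le C\|F(\cdot,x)\|_\gamma$. Using Lemma \ref{loc} and Proposition \ref{P2} with $X=\gamma$, we conclude that
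$$\|F\|_{L^1(\gamma)}\le\|P_*^\lambda F\|_{L^1}\le C\|F\|_{\Hl(\gamma)}\le C\|F\|_{L^1(\gamma)}.$$
This proves \eqref{max} for $\lambda\geq2$, and \eqref{log} follows from \eqref{Hlog}.

The function $f=\lambda\chi_{J_0}$ is an (A3) atom, so $\|G^\lambda f\|_{L^1(H)}\le C$. On the other hand $\|f\|_{\Ho(\C)}\sim\log(2+\lambda)$. Thus the logarithm in \eqref{log} is optimal.

\subsection{}
Now let $-1/2<\lambda<2$. Each quantity in \eqref{max} has the form $\int_0^\infty|F(x)|dx$, where $F$ is a family of functions of $x$ and $|\cdot|$ is a norm on the family. The three cases are
\begin{itemize}
\item $F=(P_s^\lambda f)_s$, with the norm $\sup_s\|\cdot\|_\B$;
\item $F=(G^\lambda f(t,\cdot))_t$, with the norm $\|\cdot\|_\gamma$;
\item $F=(P_s^\lambda G^\lambda f(t,\cdot))_{s,t}$, with the norm $\sup_s\|\cdot\|_\gamma$.
\end{itemize}
In every case
$$\Big|\frac1x\int_x^{2x}P_\sigma^\lambda F(x)d\sigma\Big|\le C|F(x)|.$$
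This is the semigroup law in the first and third cases, and Lemma \ref{FS} in the second. By Lemma \ref{key} and Minkowski's inequality, $\int|U_\lambda F|\le C\int|F|$. Conversely, $F=U_\lambda^*U_\lambda F$, and $A_\lambda^*$ is a positive operator on $L^1$ of norm $(2\lambda+1)/(\lambda+1)\le2$. So $\int|F|\le3\int|U_\lambda F|$.

By Lemma \ref{inter}, $U_\lambda F$ is the corresponding family for the pair $(\lambda+2,U_\lambda f)$. Hence each quantity in \eqref{max} is changed only by a bounded factor when $(\lambda,f)$ is replaced by $(\lambda+2,U_\lambda f)$. Moreover $\|f\|_{\Ho(\B)}\le C\|U_\lambda f\|_{\Ho(\B)}$, by Lemma \ref{hardy}$(a)$. After at most two such replacements the parameter lies in $[2,4)$, where \eqref{max} and \eqref{log} have been established. This completes the proof of Theorem \ref{Th3}.

\end{document}
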